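\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[totalwidth=14.6cm,totalheight=23cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\HP}{\mathbb{HP}^3}
\newcommand{\minko}{\mathbb{R}^{1,2}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\HL}{\mathrm{HL}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}

\begin{document}

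\title[Harmonic Lagrangian extensions]{Harmonic Lagrangian extensions and the Half-Pipe width: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Diaf's theorems on the harmonic Lagrangian extension of a continuous vector field on the circle: existence, uniqueness, and the description of the Zygmund and little Zygmund classes by the Half-Pipe width. The tools are the Poisson formula, the second derivative test and integration along geodesic rays. The argument also removes the boundedness hypothesis from the uniqueness statement and improves the lower bound on the width.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note has two aims:
\begin{enumerate}
\item To prove directly that a continuous vector field on the circle has exactly one \emph{harmonic Lagrangian} extension to the hyperbolic plane $\HH$.
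\item To deduce the regularity theory of this extension from one chain of pointwise inequalities between its $\dbar$-derivative, the cross-ratio distortion and the \emph{Half-Pipe width}.
\end{enumerate}

\subsection{Motivation from Half-Pipe geometry}
Bonsante and Schlenker \cite{BS10} used maximal surfaces in Anti-de Sitter space to extend quasisymmetric circle homeomorphisms to minimal Lagrangian maps of $\HH$. Diaf \cite{Dia25} developed the infinitesimal counterpart of their theory. A vector field $X(\zeta)=i\zeta\phi_X(\zeta)$ on $\Sone$ defines a curve at infinity of Half-Pipe space $\HP\cong\HH\times\mathbb{R}$, namely the graph of the real function $\phi_X$. By Barbot and Fillastre \cite{BF20}, this curve bounds a unique \emph{mean surface}. The surface in turn determines a vector field $\HL(X)$ on $\HH$, which Diaf identified with the \emph{infinitesimal Douady--Earle extension}
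\begin{equation}\label{L0}
L_0(X)(z)=\frac{(1-|z|^2)^3}{2\pi i}\int_{\Sone}\frac{X(\zeta)\,\dd\zeta}{(1-\bar z\zeta)^3(\zeta-z)},\qquad |z|<1 .
\end{equation}
Conformally natural extensions of vector fields go back to Ahlfors, Thurston and Reimann, see \cite{Rei85}. The operator $L_0$ was studied by Earle \cite{Ear88}, Reich and Chen \cite{RC91}, Sharma \cite{Sha21}, and Fan and Hu \cite{FH22}. Statements from \cite{Dia25} are numbered below as in its arXiv version.

\subsection{Harmonic Lagrangian extension}
The tangent bundle $\mathrm{T}\HH$ carries a metric $\mathbb{G}$ of signature $(2,2)$ and a symplectic form $\Omega$. We recall these, and the other notions used here, in Section \ref{sec_prelim}.

\begin{defi}[\cite{Dia25}]
A smooth vector field $V:\HH\to\mathrm{T}\HH$ is \emph{harmonic Lagrangian} if it is a harmonic map into $(\mathrm{T}\HH,\mathbb{G})$ and $V^*\Omega=0$.
\end{defi}

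\begin{theorem}\label{thm_extension}
Every continuous vector field $X$ on $\Sone$ is the continuous boundary extension of exactly one harmonic Lagrangian vector field on $\HH$. This field is $\HL(X)$, and in the Poincar\'e disk it equals $L_0(X)$.
\end{theorem}

Existence and the equality $\HL=L_0$ are \cite[Theorem 1.4 and Proposition 1.5]{Dia25}. Uniqueness is proved there for fields with $\|\dbar V\|_\infty<+\infty$, and \cite[\S1.5]{Dia25} suggests that it may fail otherwise. Theorem \ref{thm_extension} shows that no such hypothesis is needed.

\subsection{Zygmund and little Zygmund vector fields}
Let $w_X(p)$ be the thickness above $p\in\HH$ of the convex hull of the graph of $\phi_X$. Its supremum $\omega(X)$ is the \emph{width} of $X$. The field $X$ is \emph{Zygmund} when its cross-ratio distortion norm $\|X\|_{cr}$ is finite.

\begin{theorem}\label{thm_zygmund}
For a continuous vector field $X$ on $\Sone$, these conditions are equivalent:
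\begin{enumerate}
\item $X$ is Zygmund.
\item Some harmonic Lagrangian field $V$ with $\|\dbar V\|_\infty<+\infty$ extends continuously to $X$.
\item The width $\omega(X)$ is finite.
\item $\dbar\HL(X)$ is bounded.
\end{enumerate}
The field $V$ in $(2)$ is unique, and
\begin{equation}\label{global}
\frac{\pi}{3}\|\dbar\HL(X)\|_\infty\leq\frac12\|X\|_{cr}\leq\omega(X)\leq 2\|\dbar\HL(X)\|_\infty .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm_little}
For a continuous vector field $X$ on $\Sone$, these conditions are equivalent:
\begin{enumerate}
\item $X$ is little Zygmund.
\item $\|\dbar\HL(X)_p\|\to0$ as $p\to\partial\HH$.
\item $w_X(p)\to0$ as $p\to\partial\HH$.
\end{enumerate}
\end{theorem}

These are \cite[Theorems 1.6 and 1.7]{Dia25}, with $\pi/3$ in place of the constant $1/6$ obtained there. For the operator $L_0$, the characterizations by $\dbar$ are due to \cite{RC91} in the Zygmund case and to \cite{FH22} in the little Zygmund case. The norm $\|X\|_{cr}$ was compared with $\|\dbar L_0(X)\|_\infty$ in \cite{FH22}, and with $\omega(X)$ in \cite{Dia23}.

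\subsection{Outline of the proof}
In \cite{Dia25}, existence is proved twice. One proof uses Earle's classification of conformally natural operators and the theorem of Reich and Chen. The other uses the solution of the asymptotic Plateau problem \cite{BF20}, the Li--Yau gradient estimate and the infinitesimal earthquake theorem \cite{Dia23}. Uniqueness rests on the second proof and on the boundary behavior of convex functions. The links with the two Zygmund classes are imported from \cite{Dia23} and \cite{FH22}. We assume none of these results.

Like Diaf, we write a harmonic Lagrangian field as $V=\J\grad u$ with $\Delta u=2u$. The argument then has three parts.

\emph{Existence.} The square of the Poisson kernel solves $\Delta u=2u$, and its rotated gradient is the kernel of $L_0$. So a single differentiation shows that $L_0(X)$ is harmonic Lagrangian and exhibits its mean surface.

\emph{Uniqueness.} In polar coordinates the angular component of $V$ is $u_r/\sinh r$. The boundary value of $u$ is therefore obtained from that of $V$ by integration, and the maximum principle applies. In \cite{Dia25} the passage is from $u$ to $V$, which is why a gradient estimate and a bound on $\dbar V$ are needed there.

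\emph{Regularity.} The derivative $\dbar V$ at $p$ is a Fourier coefficient of the distortion of the quadruples centered at $p$, and this distortion is at most $2w_X(p)$. Integrating along the rays from $p$ bounds $w_X(p)$ by an average of $\|\dbar V\|$. This closes a cycle of inequalities, which yields Theorems \ref{thm_zygmund} and \ref{thm_little} together.

Several ingredients are known, although we prove them here. The statements of Section \ref{sec_HL} are Diaf's, whose proof uses Konderak's formula for the tension field \cite{Kon92}. Building eigenfunctions from powers of the Poisson kernel is classical \cite{Hel84}. The boundary continuity of $L_0(X)$ and the formula for its $\bar z$-derivative are in \cite{RC91}, and its harmonicity is also in \cite{Sha21}. The maximum principle for mean surfaces is in \cite{BF20}. Estimating $\dbar V$ after moving the point to the origin follows \cite[Proposition 7.1]{Dia25}, and symmetrizing an integral to produce second differences is a device familiar from \cite{Zyg45}. Our contribution is the two integrations along rays (Lemma \ref{lem_boundary} and Step 4 of Proposition \ref{prop_chain}) and the pointwise cycle.

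\subsection{Organization of the paper}
Section \ref{sec_prelim} fixes definitions, and Section \ref{sec_HL} reduces the problem to a scalar equation. The two halves of Theorem \ref{thm_extension} are proved in Sections \ref{sec_existence} and \ref{sec_uniqueness}. Section \ref{sec_regularity} treats Theorems \ref{thm_zygmund} and \ref{thm_little}.

\section{Preliminaries}\label{sec_prelim}

\subsection{The hyperbolic plane}
We view $\HH$ as the hyperboloid of points $p=(\cosh r,e^{i\theta}\sinh r)$ in Minkowski space $(\minko,\langle\cdot,\cdot\rangle)$, with origin $o$ at $r=0$. The Poincar\'e and Klein coordinates of $p$ are
\[
z=e^{i\theta}\tanh\frac r2,\qquad \eta=e^{i\theta}\tanh r=\frac{2z}{1+|z|^2}.
\]
The metric is $g=\dd r^2+\sinh^2r\,\dd\theta^2=4|\dd z|^2/(1-|z|^2)^2$. The operators $\nabla$, $\grad$, $\hess$ and $\Delta=\tr\hess$ refer to $g$, and $\J$ is the rotation by $\pi/2$. In polar coordinates and in the coordinate $z$ respectively,
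\begin{equation}\label{Jgrad}
\J\grad u=\frac{u_r\,\partial_\theta-u_\theta\,\partial_r}{\sinh r},\qquad
\J\grad u=\frac i2(1-|z|^2)^2u_{\bar z}.
\end{equation}

A function $\ell$ on $\HH$ is called \emph{linear} if it is the restriction of a linear form on $\minko$; an example is $\cosh r$. Unit speed geodesics satisfy $\gamma''=\gamma$, so $\hess\ell=\ell\,\Id$. Hence $\Delta\ell=2\ell$. Moreover $\J\grad\ell$ is a Killing field, since its covariant derivative $\ell\J$ is skew.

A vector field $V$ \emph{extends continuously to $X$} if, viewed as a complex function on the disk, it has a continuous extension equal to $X$ on $\Sone$. Both disk models are used for this in \cite{Dia25}. Extension in the Poincar\'e disk implies extension in the Klein disk, because $z\mapsto\eta$ is a smooth homeomorphism of the closed disk fixing $\Sone$ pointwise. We prove existence in the Poincar\'e disk and uniqueness in both, so the theorems hold with either convention.

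\subsection{The tangent bundle}
Split vectors tangent to $\mathrm{T}\HH$ into horizontal and vertical parts, so that $\dd V(Y)=(Y,\nabla_YV)$. Then
\begin{align*}
\mathbb{G}\big((Y_1,Y_2),(Z_1,Z_2)\big)&=g(Y_1,Z_2)+g(Y_2,Z_1),\\
\Omega\big((Y_1,Y_2),(Z_1,Z_2)\big)&=g(\J Y_1,Z_2)+g(\J Y_2,Z_1).
\end{align*}
The tensor $\dbar V(Y)=\frac12(\nabla_YV+\J\nabla_{\J Y}V)$ is the antilinear part of $\nabla V$. In the conformal coordinate $z$, the Christoffel term of $\nabla_YV$ is complex linear in $Y$. The operator norm of $\dbar V$ is therefore $\|\dbar V\|=|V_{\bar z}|$.

\subsection{Mean surfaces and width}
The graph in $\HP$ of a smooth function $u:\HH\to\mathbb{R}$ has shape operator $\B=\hess u-u\,\Id$. It is a \emph{mean surface} if $\tr\B=0$, that is, if $\Delta u=2u$. Its tangent plane above $p$ is the graph of the linear function $\ell$ having the same $1$-jet as $u$ at $p$. The associated vector field agrees at $p$, by definition, with the Killing field $\J\grad\ell$. It is thus equal to $\J\grad u$.

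In the Klein model of $\HP$ the surface is the graph of $\bar u=u/\cosh r=\sqrt{1-|\eta|^2}\,u$. We say that $u$ has \emph{boundary value} $\phi$ if $\bar u$ extends continuously by $\phi$ to $\Sone$. By definition $\HL(X)=\J\grad u$, where $u$ is the solution of $\Delta u=2u$ with boundary value $\phi_X$. The existence and uniqueness of this solution will be reproved below.

The convex hull of the graph of $\phi_X$ lies between the graphs of
\[
\phi_X^-(\eta)=\sup\{a(\eta): a|_{\Sone}\leq\phi_X\},\qquad \phi_X^+(\eta)=\inf\{a(\eta): a|_{\Sone}\geq\phi_X\},
\]
where $a$ ranges over affine functions, and $w_X=(\phi_X^+-\phi_X^-)/\sqrt{1-|\eta|^2}$. The affine functions of $\eta$ are exactly the $\bar\ell$ with $\ell$ linear. So this definition reads
\begin{equation}\label{width}
w_X(p)=\inf\big\{\ell_+(p)-\ell_-(p)\ :\ \ell_\pm\text{ linear},\ \ \bar\ell_-\leq\phi_X\leq\bar\ell_+\text{ on }\Sone\big\}.
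\end{equation}

\subsection{Cross-ratio distortion}\label{subsec_cr}
For a counterclockwise quadruple $Q=[a,b,c,d]$ on $\Sone$, set $\mathrm{cr}(Q)=\frac{(b-a)(d-c)}{(c-b)(d-a)}$ and
\[
X[Q]=\frac{X(b)-X(a)}{b-a}-\frac{X(c)-X(b)}{c-b}+\frac{X(d)-X(c)}{d-c}-\frac{X(a)-X(d)}{a-d}.
\]
This is the derivative of $\log\mathrm{cr}$ in the direction $X$. Hence $(A_*X)[AQ]=X[Q]$ for every $A$ in the group $\mathrm{Isom}_0(\HH)$ of M\"obius transformations of the disk.

Let $\mathcal{Q}$ be the space of quadruples of cross-ratio $1$, and let $\|X\|_{cr}=\sup_{\mathcal{Q}}|X[Q]|$. A sequence $Q_n\in\mathcal{Q}$ is \emph{degenerating} if the least distance between two points of $Q_n$ tends to $0$, that is, if $Q_n$ leaves every compact subset of $\mathcal{Q}$. A Zygmund field is \emph{little Zygmund} if $X[Q_n]\to0$ along every degenerating sequence.

Put $Q_\zeta=[\zeta,i\zeta,-\zeta,-i\zeta]\in\mathcal{Q}$ for $\zeta\in\Sone$. The group $\mathrm{Isom}_0(\HH)$ acts simply transitively on counterclockwise triples, so $A\mapsto AQ_1$ is a homeomorphism onto $\mathcal{Q}$. Call $A(o)$ the \emph{center} of $AQ_1$. The quadruples centered at $o$ are then the $Q_\zeta$. Define
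\[
c_X(p)=\sup\{|X[Q]|\ :\ Q\in\mathcal{Q}\text{ has center }p\},
\]
so that $\|X\|_{cr}=\sup c_X$. Since $A\mapsto A(o)$ is continuous and proper, a sequence degenerates exactly when its centers tend to $\partial\HH$. Thus a Zygmund field is little Zygmund if and only if $c_X(p)\to0$ as $p\to\partial\HH$.

\section{Harmonic Lagrangian vector fields}\label{sec_HL}

In this section we replace the vector field by a scalar potential.

\begin{prop}\label{prop_potential}
A smooth vector field $V$ on $\HH$ is harmonic Lagrangian if and only if $V=\J\grad u$ for a solution of $\Delta u=2u$. In that case $\dbar V=\J\B$, where $\B=\hess u-u\,\Id$.
\end{prop}

\begin{proof}
In an orthonormal frame with $e_2=\J e_1$,
\[
V^*\Omega(e_1,e_2)=g(e_2,\nabla_{e_2}V)+g(\nabla_{e_1}V,e_1)=\dive V .
\]
As $\HH$ is simply connected, $V^*\Omega=0$ if and only if $V=\J\grad u$ for some function $u$. Assume that $V$ has this form.

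Identify $\mathrm{T}\HH$ with $\{(p,v)\in\HH\times\minko:\langle p,v\rangle=0\}$. The vertical part of a tangent vector $(\dot p,\dot v)$ is the projection of $\dot v$ to $p^\perp$. Hence $\mathbb{G}$ is induced by the flat metric $2\langle\dd p,\dd v\rangle$ of $\minko\times\minko$, for which the normal space at $(p,v)$ is spanned by $(p,v)$ and $(0,p)$. The map $p\mapsto(p,V(p))$ is harmonic exactly when its componentwise Laplacian $(2p,\Delta V)$ is normal, that is, when $\Delta V-2V\in\mathbb{R}p$ at each point $p$.

For a linear form $\ell$ and any function $f$ we have $\ell(\J\grad f)=-Kf$, where $K=\J\grad\ell$. Being a Killing field, $K$ commutes with $\Delta$. Therefore
\[
\Delta V-2V=\J\grad(\Delta u-2u).
\]
This vector is tangent to $\HH$, so it lies in $\mathbb{R}p$ only if it vanishes. Thus $V$ is harmonic if and only if $\Delta u-2u$ is constant, and that constant can be made zero by adding a constant to $u$.

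Finally, $\nabla V=\J\hess u=u\J+\J\B$. The first term commutes with $\J$. The second anticommutes with $\J$, because $\B$ is symmetric and traceless. Hence $\dbar V=\J\B$.
\end{proof}

\begin{remark}
The remaining characterization in \cite[Theorem 1.3]{Dia25}, which we do not use, also follows. The tensor $\mathrm{b}=\nabla V+(\nabla V)^*$ has trace $2\dive V$. For any $V=\J\grad u$ it equals $\J(2\B-(\tr\B)\Id)$. The Ricci identity gives $\dd^\nabla\B=0$, so $\dd^\nabla\mathrm{b}(e_1,e_2)=\grad(\Delta u-2u)$. Hence $V$ is harmonic Lagrangian exactly when $\mathrm{b}$ is traceless and Codazzi.
\end{remark}

\section{Extension by the squared Poisson kernel}\label{sec_existence}

We now construct the extension. Let $m$ be the normalized arc length on $\Sone$. For $|z|<1$ and $\zeta\in\Sone$, put
\[
k=\frac{1-|z|^2}{1-\bar z\zeta},\qquad P=\frac{k}{1-z\bar\zeta}=\frac{1-|z|^2}{|\zeta-z|^2}.
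\]

\begin{prop}\label{prop_existence}
Let $X$ be a continuous vector field on $\Sone$, and let
\[
u_X(z)=\int_{\Sone}P(z,\zeta)^2\phi_X(\zeta)\,\dd m(\zeta).
\]
Then $\Delta u_X=2u_X$, and $V=\J\grad u_X$ equals $L_0(X)$ and extends continuously to $X$. Moreover,
\begin{equation}\label{dbar}
V_{\bar z}(z)=3(1-|z|^2)^2\int_{\Sone}\frac{\zeta X(\zeta)}{(1-\bar z\zeta)^4}\,\dd m(\zeta).
\end{equation}
\end{prop}

\begin{proof}
The Poisson kernel $P=\operatorname{Re}\frac{\zeta+z}{\zeta-z}$ is harmonic in $z$, and $P_{\bar z}=\zeta/(1-\bar z\zeta)^2$. So $|\grad P|=(1-|z|^2)|P_{\bar z}|=P$, and $\Delta(P^2)=2|\grad P|^2=2P^2$. This gives $\Delta u_X=2u_X$.

By \eqref{Jgrad}, $\J\grad(P^2)=i\zeta k^2P$. Since $X=i\zeta\phi_X$, we obtain
\[
V(z)=\int_{\Sone}k^2P\,X\,\dd m .
\]
This is \eqref{L0}, because $\dd\zeta=2\pi i\zeta\,\dd m$. From $k^2P=(1-z\bar\zeta)^2P^3$ we get $(k^2P)_{\bar z}=3k^2P_{\bar z}$, which proves \eqref{dbar}.

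For fixed $z$, the function $k^2$ is holomorphic in $\zeta$ near the closed disk and equals $1$ at $\zeta=z$. The Poisson formula gives $\int k^2P\,\dd m=1$. As $|k|\leq2$, for $\zeta_0\in\Sone$ we have
\[
|V(z)-X(\zeta_0)|\leq4\int_{\Sone}P(z,\zeta)\,|X(\zeta)-X(\zeta_0)|\,\dd m(\zeta).
\]
The right side is the Poisson integral of a continuous function vanishing at $\zeta_0$, so it tends to $0$ as $z\to\zeta_0$.
\end{proof}

\section{Uniqueness of the extension}\label{sec_uniqueness}

The key point is that the boundary value of a vector field determines that of its potential.

\begin{lemma}\label{lem_boundary}
Let $u$ be a smooth function such that $V=\J\grad u$ extends continuously to $X$, in either disk model. Then, uniformly in $\theta$ as $r\to\infty$,
\[
\frac{u_r}{\sinh r}\to\phi_X(e^{i\theta})\qquad\text{and}\qquad\frac{u}{\cosh r}\to\phi_X(e^{i\theta}).
\]
In particular $u$ has boundary value $\phi_X$.
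\end{lemma}

\begin{proof}
By \eqref{Jgrad}, $u_r/\sinh r=\dd\theta(V)$. In both disks $\theta$ is the Euclidean polar angle, so $\dd\theta(V)$ converges uniformly to $\dd\theta(X)=\phi_X$. Given $\varepsilon>0$, there is thus an $R$ such that $|u_r-\phi_X\sinh r|\leq\varepsilon\sinh r$ for $r\geq R$. Integrating from $R$ gives $|u-\phi_X\cosh r|\leq C+\varepsilon\cosh r$, with $C$ independent of $r$ and $\theta$.
\end{proof}

\begin{lemma}\label{lem_max}
Let $u$ be a solution of $\Delta u=2u$ with boundary value $\phi$. Then $u\leq0$ if and only if $\phi\leq0$. Consequently, two solutions with the same boundary value coincide.
\end{lemma}

\begin{proof}
Suppose $\phi\leq0$ and let $\varepsilon>0$. The function $h=u-\varepsilon\cosh r$ satisfies $\Delta h=2h$ and is negative outside a compact set. At a positive maximum we would have $0\geq\Delta h=2h>0$. So $h\leq0$, and we let $\varepsilon\to0$. The converse is immediate.
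\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_extension}]
By Propositions \ref{prop_potential} and \ref{prop_existence}, $L_0(X)=\J\grad u_X$ is harmonic Lagrangian and extends continuously to $X$. By Lemmas \ref{lem_boundary} and \ref{lem_max}, $u_X$ is the unique solution of $\Delta u=2u$ with boundary value $\phi_X$. Thus $\HL(X)=L_0(X)$.

Let $V$ be any harmonic Lagrangian field extending continuously to $X$, and write $V=\J\grad u$ with $\Delta u=2u$. Lemma \ref{lem_boundary} shows that $u$ has boundary value $\phi_X$. Hence $u=u_X$ and $V=\HL(X)$.
\end{proof}

\section{Regularity: width and cross-ratio distortion}\label{sec_regularity}

Write $\lambda_X(p)=\|\dbar\HL(X)_p\|$. By Proposition \ref{prop_potential}, this is the norm of the shape operator $\B$ of the graph of $u_X$. Both regularity theorems come from the following estimate.

\begin{prop}\label{prop_chain}
For every continuous vector field $X$ on $\Sone$ and every $p\in\HH$,
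\begin{equation}\label{chain}
\frac\pi3\lambda_X(p)\leq\frac12c_X(p)\leq w_X(p)\leq2\sup_\gamma\int_0^\infty e^{-r}\lambda_X(\gamma(r))\,\dd r,
\end{equation}
where $\gamma$ ranges over the unit speed geodesic rays starting at $p$.
\end{prop}

\begin{proof}
\emph{Step 1: reduction to the origin.} Let $A\in\mathrm{Isom}_0(\HH)$. Since $A$ is holomorphic near the closed Poincar\'e disk, $A_*\HL(X)=\J\grad(u_X\circ A^{-1})$ extends continuously to $A_*X$. Lemmas \ref{lem_boundary} and \ref{lem_max} give $u_{A_*X}=u_X\circ A^{-1}$. By Lemma \ref{lem_max} again, the constraint in \eqref{width} is equivalent to $\ell_-\leq u_X\leq\ell_+$ on $\HH$. As $A$ preserves the space of linear functions, replacing $X$ by $A_*X$ composes both $\lambda_X$ and $w_X$ with $A^{-1}$. The same holds for $c_X$ by Section \ref{subsec_cr}. We may therefore assume $p=o$. Write $\phi=\phi_X$.

\smallskip
\emph{Step 2: the first inequality.} For $\zeta\in\Sone$,
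\[
\frac{X(i\zeta)-X(\zeta)}{i\zeta-\zeta}=\frac{\phi(i\zeta)+i\phi(\zeta)}{1-i}.
\]
Taking the alternating sum over $\zeta,i\zeta,-\zeta,-i\zeta$ gives the real number
\begin{equation}\label{square}
X[Q_\zeta]=\big(\phi(i\zeta)+\phi(-i\zeta)\big)-\big(\phi(\zeta)+\phi(-\zeta)\big).
\end{equation}
By \eqref{dbar} and the rotation invariance of $m$,
\[
\lambda_X(o)=3\left|\int_{\Sone}\zeta^2\phi(\zeta)\,\dd m\right|=\frac34\left|\int_{\Sone}\zeta^2X[Q_\zeta]\,\dd m\right|.
\]
With $\zeta=e^{i\theta}$, the last modulus equals $\int\cos(2\theta-\alpha)X[Q_\zeta]\,\dd m$ for some real $\alpha$. The mean of $|\cos|$ is $2/\pi$, so $\lambda_X(o)\leq\frac{3}{2\pi}c_X(o)$.

\smallskip
\emph{Step 3: the second inequality.} Let $a_\pm$ be affine functions with $a_-\leq\phi\leq a_+$ on $\Sone$. Both brackets in \eqref{square} lie between $2a_-(0)$ and $2a_+(0)$. Hence $|X[Q_\zeta]|\leq2(a_+(0)-a_-(0))$. Taking the infimum over $a_\pm$ gives $c_X(o)\leq2w_X(o)$.

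\smallskip
\emph{Step 4: the third inequality.} Let $M$ be the supremum in \eqref{chain}, which we may assume finite. For $\zeta\in\Sone$, let $\gamma(r)=(\cosh r,\zeta\sinh r)$ and $f=u_X\circ\gamma$. Then
\[
\frac{\dd}{\dd r}\big(e^{-r}(f+f')\big)=e^{-r}(f''-f)=e^{-r}g(\B\gamma',\gamma'),
\]
and the right side has modulus at most $e^{-r}\lambda_X(\gamma(r))$. By Lemma \ref{lem_boundary}, $e^{-r}(f+f')$ tends to $\phi(\zeta)$ as $r\to\infty$. At $r=0$ it equals $a(\zeta):=u_X(o)+\dd_ou_X(0,\zeta)$, an affine function of $\zeta$. Integrating, we find $a-M\leq\phi\leq a+M$ on $\Sone$. By \eqref{width}, $w_X(o)\leq2M$.
\end{proof}

\subsection{Zygmund vector fields}

\begin{proof}[Proof of Theorem \ref{thm_zygmund}]
Taking suprema over $p$ in \eqref{chain} gives \eqref{global}, as inequalities in $[0,+\infty]$. So $(1)$, $(3)$ and $(4)$ are equivalent. By Theorem \ref{thm_extension}, $\HL(X)$ is the one harmonic Lagrangian field extending continuously to $X$. This gives both the equivalence of $(2)$ and $(4)$ and the uniqueness of $V$.
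\end{proof}

\subsection{Little Zygmund vector fields}

\begin{proof}[Proof of Theorem \ref{thm_little}]
By \eqref{chain} and Section \ref{subsec_cr}, each of $(1)$ and $(3)$ implies $(2)$. Assume $(2)$. The continuous function $\lambda_X$ is then bounded, so $X$ is Zygmund. If $p$ is at distance $2R$ from $o$, splitting the integral in \eqref{chain} at $r=R$ gives
\[
\frac12c_X(p)\leq w_X(p)\leq2\sup_{d(o,q)\geq R}\lambda_X(q)+2e^{-R}\sup_{\HH}\lambda_X .
\]
The right side tends to $0$ as $R\to\infty$, which proves $(1)$ and $(3)$.
\end{proof}

\begin{remark}
The closing remark of the arXiv version of \cite{Dia25} conjectures that $w_X\in L^2(\HH)$ when $X$ is Weil--Petersson, that is, when $\lambda_X\in L^2(\HH)$. This too follows from \eqref{chain}. Let $\dd\mu$ be the hyperbolic area, and let $C$ denote absolute constants. By \eqref{dbar}, $\lambda_X/(1-|z|^2)^2$ is the modulus of an antiholomorphic function. The mean value inequality gives $\lambda_X(x)^2\leq C\int_{d(x,q)\leq1}\lambda_X(q)^2\,\dd\mu(q)$ at $x=o$, hence at every $x$ by Step 1. For a ray $\gamma$ from $p$, the condition $d(\gamma(r),q)\leq1$ forces $|r-d(p,q)|\leq1$. So \eqref{chain} and the Cauchy--Schwarz inequality give
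\[
w_X(p)^2\leq8\sup_\gamma\int_0^\infty e^{-3r/2}\lambda_X(\gamma(r))^2\,\dd r\leq C\int_{\HH}e^{-3d(p,q)/2}\lambda_X(q)^2\,\dd\mu(q).
\]
Since $\int_0^\infty e^{-3r/2}\sinh r\,\dd r$ is finite, integration in $p$ yields $\|w_X\|_{L^2}\leq C\|\lambda_X\|_{L^2}$.
\end{remark}

\end{document}
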